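\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Families of hyperk\"ahler manifolds\\[2mm]
of complementary dimensions\\[2mm]
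meet densely in moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider two holomorphic families of deformation equivalent compact
hyperk\"ahler manifolds, with $k\geq1$ and $k'\geq1$ moduli. We prove
that if $k+k'\geq b_2-2$, then the pairs of biholomorphic members are
dense in the product of the bases, apart from explicit exceptions which
occur in no known deformation class. The families may be arbitrarily
small, and the bound is sharp. For $k+k'=b_2-2$ and $b_2\geq5$ we count
the transversal isomorphisms of bounded degree, with a power saving
error term. The theorem of Anan$'$in and Verbitsky on the density of
polarized components is contained in the case $k=b_2-2$, $k'=b_2-3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Density in the moduli of hyperk\"ahler manifolds}

By a {\bf hyperk\"ahler manifold} we mean a simply connected compact
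K\"ahler manifold whose holomorphic $2$-forms are the multiples of one
symplectic form. Fix a deformation class with $b_2\geq4$, and put
$$n:=b_2-2.$$
Its isomorphism classes form a space $\Mod$, the quotient of an
$n$-dimensional complex manifold by a discrete group. Anan$'$in and
Verbitsky \cite{AV} proved that each component of the moduli of
polarized manifolds, although of dimension $n-1$, is dense in $\Mod$.

We prove a B\'ezout theorem for $\Mod$. The polarized component is
replaced by an arbitrary germ of positive dimension. The conclusion that
it meets every open set is replaced by the conclusion that it meets
every germ of positive and complementary dimension. For instance, any
two $10$-dimensional families of K3 surfaces have a common member.

\subsection{Earlier work}

Markman and Mehrotra \cite{MM} proved that Hilbert schemes and
generalized Kummer manifolds are dense in their moduli. Mongardi and
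Pacienza \cite{MP} proved density of Noether--Lefschetz loci in
polarized moduli spaces. The strongest result on density in $\Mod$
itself is Verbitsky's classification of orbit closures for $b_2\geq5$
\cite{V2,V3}: a single point is dense if its period plane contains no
non-zero rational vector. This settles our problem when one of the two
families has dimension $n$. It gives no information on whether two
families of smaller dimension actually meet.

A second group of results concerns Hodge loci inside a given family.
Oguiso \cite{Og} showed that the Picard number jumps on a dense subset
of every non-trivial family. Dutta, Izadi, Kamenova and Marquand
\cite{DIKM} treated isotropic classes. Amerik, Soldatenkov and Verbitsky
\cite{ASV} constructed sequences of special divisors in a polarized
moduli space which meet every holomorphic disc. In all these results one
side of the intersection is defined by rational linear conditions on the
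period.

The closest analogue of our counting theorem is due to Tayou and
Tholozan \cite{TT}. Besides the equidistribution of Hodge loci, they
prove equidistribution of the isogenous pairs in certain products of
subvarieties of $\mathcal A_g$ of complementary dimensions. Isogenies
come from a dense subgroup of a Lie group, whereas isomorphisms come
from a discrete one. Moreover, equality of periods gives only a
bimeromorphic map. To obtain an isomorphism we have to control the
K\"ahler cone at the intersection point.

\subsection{Periods, monodromy and the K\"ahler cone}

Let $(L,q)$ be the second cohomology lattice with its
Bogomolov--Beauville--Fujiki form, of signature $(3,n-1)$, and let
$V:=L\otimes\R$. Fix a connected component $\MM$ of the moduli space of
marked manifolds in our class. Its stabilizer $\Gamma\subset\OO(L)$ is
the {\bf monodromy group}, and $\Mod=\MM/\Gamma$. The {\bf period map}
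$\Per$ sends a point of $\MM$ to its line $H^{2,0}$ in
$$\D:=\{l\in\mathbb PV_\C\mid q(l,l)=0,\ q(l,\bar l)>0\}.$$
We also regard points of $\D$ as oriented positive $2$-planes
$P\subset V$, so that $H^{1,1}_\R=P^\perp$. We use the following known
facts.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(i)] {\rm\cite{V1}, \cite[Theorem 1.3, Lemma 7.5]{M}} The map
$\Per$ is a local biholomorphism, and $\Gamma$ has finite index in
$\OO(L)$. Two points of $\MM$ with the same period and a common K\"ahler
class coincide.
\item[(ii)] {\rm\cite[Theorem 1.19]{AmV1}, \cite{AmV2}} There is a
$\Gamma$-invariant set $\Delta\subset L$ of primitive negative vectors,
the {\bf MBM classes}, with the following properties. The K\"ahler cone
of a point with period $P$ is a connected component of the complement,
in the positive cone, of the hyperplanes $z^\perp$ with
$z\in\Delta\cap P^\perp$. The positive $3$-planes orthogonal to some
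element of $\Delta$ form a closed subset of the space of positive
$3$-planes.
\item[(iii)] {\rm\cite[Corollary 1.4]{AmV3}} If $b_2\geq5$, then
$\Gamma$ has finitely many orbits on $\Delta$.
\end{enumerate}
\end{theorem}

\subsection{Families and their coincidences}

\begin{definition}
A {\bf family} is a connected complex manifold $S$ with a holomorphic
immersion $s\mapsto x_s$ into $\MM$. A {\bf coincidence} of two families
$S,S'$ is a triple $(s,s',\gamma)\in S\times S'\times\Gamma$ with
$x_s=\gamma x'_{s'}$. It is {\bf transversal} if
$T_sS+\gamma T_{s'}S'=T_{x_s}\MM$.
\end{definition}

Thus a coincidence is a pair of members together with the map on $H^2$
induced by a biholomorphism between them.

\begin{definition}\label{exc}
The pair $S,S'$ is {\bf exceptional} if $\Gamma\subset\SO(V)$,
$\dim S=\dim S'=n/2$, and the following holds.
\begin{itemize}
\item For $n>2$: the periods of $S$ and of $S'$ span totally isotropic
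subspaces $W,W'\subset V_\C$, and $\dim(W\cap W')$ is even.
\item For $n=2$: each of the two curves is {\bf pinned}, meaning that
some MBM class or some non-zero isotropic vector of $V$ is orthogonal to
all its periods.
\end{itemize}
\end{definition}

This property is unchanged by passing to connected open subsets or to
$\Gamma$-translates. There are no exceptional pairs if $b_2$ is odd or
if $\Gamma$ contains a reflection. This covers all known deformation
classes, since prime exceptional divisors give reflections in $\Gamma$
\cite[Section 6]{M}. A polarized family never belongs to an exceptional
pair: for $n>2$ we have $W^\perp=W$, and for $n=2$ the real vectors
orthogonal to the periods of a curve span at most a line.

Our main results are the next two theorems.

\begin{theorem}\label{main}
Let $b_2\geq4$, and let $S,S'$ be families of positive dimension.
Suppose that
$$\dim S+\dim S'\geq b_2-2$$
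and that the pair is not exceptional. Then the points $(s,s')$ which
occur in transversal coincidences are dense in $S\times S'$.

For $b_2\geq5$ the converse holds: if either assumption fails, there is
no transversal coincidence at all.
\end{theorem}

The theorem of \cite{AV} follows by taking for $S$ any ball in $\MM$,
and for $S'$ an open piece of a polarized component.

To count coincidences, choose K\"ahler classes $\omega_s$ and
$\omega'_{s'}$ of square $1$ which depend real analytically on the
parameters. This is always possible locally, and on a polarized family
one can take a constant class. The {\bf degree} of a coincidence is
$q(\omega_s,\gamma\omega'_{s'})$.

\begin{theorem}\label{count}
Let $b_2\geq5$, and let $S,S'$ be a non-exceptional pair of families of
positive dimension with $\dim S+\dim S'=n$. There is a measure $\nu$ on
$S\times S'$, with locally bounded and almost everywhere positive
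density, with the following property. For every relatively compact open
subanalytic set $U\subset S\times S'$, the number of transversal
coincidences of degree at most $T$ with $(s,s')\in U$ is
$$\nu(U)\,T^{n}+O(T^{n-\delta}).$$
Here $\delta>0$ depends only on the deformation class.

If $\dim S\neq\dim S'$ or $\Gamma\not\subset\SO(V)$, then $\nu$ is a
constant multiple of a product $\mu_S\times\mu_{S'}$, where $\mu_S$
depends only on $(S,\omega)$. If $\omega$ is constant and the very
general member of $S$ has no MBM class of type $(1,1)$, then $\mu_S$ is
a multiple of the Weil--Petersson volume.
\end{theorem}

Section \ref{torelli} reduces both theorems, for $b_2\geq5$, to
Proposition \ref{arith}, which is proved in Section \ref{lattices}.
Section \ref{four} treats $b_2=4$. In that case Theorem
\ref{known}(iii) is not available, and we obtain density but no count.

\begin{remark}
The dimension bound is sharp even if transversality is not required.
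Suppose that $\dim S+\dim S'<n$ and that $S$ is relatively compact in a
coordinate chart. The translations of the chart which make $S$ meet
$\Gamma S'$ form a countable union of images of manifolds of dimension
less than $n$. So almost every small translate of $S$ has no member in
common with $S'$.
\end{remark}

\subsection{Three consequences}

\begin{corollary}
Let $S_1,\dots,S_m$ be families of positive dimension, no two of which
form an exceptional pair. If $\sum(n-\dim S_i)\leq n$, then the tuples
of mutually biholomorphic members are dense in $S_1\times\dots\times S_m$.
\end{corollary}

\begin{proof}
Replace the $S_i$ by arbitrary balls. List first those of dimension $n$,
and then the others in order of increasing dimension. Intersect them one
at a time, using Theorem \ref{main}; near a transversal coincidence the
intersection is again a family. Only the last step can produce dimension
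$0$, so only the last pair can be exceptional. In that case
$\dim S_m=n/2$. By our ordering exactly one other $S_i$ has dimension
less than $n$, and the previous intersection is a $\Gamma$-translate of
an open subset of $S_i$. This was excluded.
\end{proof}

\begin{corollary}
Suppose that $b_2$ is odd or $\Gamma\not\subset\SO(V)$. Then the largest
dimension of a family with pairwise non-isomorphic members is
$\lfloor(b_2-3)/2\rfloor$. For K3 surfaces it is $9$.
\end{corollary}

\begin{proof}
If $2\dim S\geq n$, apply Theorem \ref{main} to two disjoint balls in
$S$. Now let $0<2k<n$, and consider affine embeddings $f$ of a $k$-ball
into a chart of $\MM$. On this chart the isomorphism relation is a
countable union of submanifolds of codimension $n$ in the square. The
map $(f,s,s')\mapsto(f(s),f(s'))$ is a submersion where $s\neq s'$.
Since $2k<n$, the preimage of the relation projects to a null set in the
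space of embeddings.
\end{proof}

The next statement answers the question of \cite[Remark 1.3]{ASV} for
families with at least two moduli.

\begin{corollary}
If $b_2\geq6$, every family of dimension at least $2$ has a dense set of
members with a biholomorphic automorphism of infinite order.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1(3)]{ASV} there is a polarized family of dimension
$n-2$ all of whose members have such an automorphism. Take it for $S'$.
\end{proof}

\section{Torelli theorem and geodesic segments}\label{torelli}

Unless stated otherwise, $S$ and $S'$ now have positive dimensions $k$
and $k'$ with $k+k'=n$, and carry classes $\omega,\omega'$ as above. We
write $\Per(s)$ for $\Per(x_s)$.

\subsection{Frames}

The period plane and a K\"ahler class of a point of $\MM$ span an
oriented positive $3$-plane. By continuity this orients all positive
$3$-planes. Let $G\subset\OO(V)$ be the group preserving this
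orientation. It contains $\Gamma$, and its identity component is
$G^\circ=G\cap\SO(V)$. Put $d:=\dim G$, and normalize the Haar measure
$dg$ so that each component of $\Gamma\backslash G$ has volume $1$.

Fix $P_0\in\D$ and isotropic vectors $u_\pm\in P_0^\perp$ such that
$\omega_0:=(u_++u_-)/2$ has square $1$ and $P_0\oplus\R\omega_0$ is
positively oriented. Let $a_t\in G$ multiply $u_\pm$ by $e^{\pm t}$ and
fix $\langle u_+,u_-\rangle^\perp$. The stabilizers of $P_0$, of
$(P_0,\omega_0)$ and of $(P_0,u_+,u_-)$ are
$$H=\SO(2)\times\OO^+(1,n-1),\quad K=\SO(2)\times\OO(n-1),\quad
M=\SO(2)\times\OO(n-2).$$

Let $F\to S$ be the principal $K$-bundle with fibres
$$F_s:=\{y\in G\mid yP_0=\Per(s),\ y\omega_0=\omega_s\},$$
and define $F'\to S'$ in the same way. Put
$$Y:=\{(y,y')\in F\times F'\mid yy'^{-1}\in\Gamma G^\circ\}/M,$$
where $M$ acts diagonally on the right. This is a real analytic manifold
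of dimension $d-1$, proper over $S\times S'$. For $p=[y,y']\in Y$ and
$t>0$ put
$$\Phi(p,t):=y\,a_t\,y'^{-1}.$$
Finally, let $Z$ be the set of $g\in G$ such that
$g(P_0\oplus\R\omega_0)$ is orthogonal to an MBM class. It is closed and
left $\Gamma$-invariant.

\begin{claim}\label{dict}
The map $(p,t)\mapsto(s,s',\Phi(p,t))$ identifies $Y\times(0,\infty)$
with the set of triples $(s,s',g)$ such that $g\in\Gamma G^\circ$,
$\Per(s)=g\Per(s')$ and $\omega_s\neq g\omega'_{s'}$. We have
$q(\omega_s,g\omega'_{s'})=\cosh t$. The triple is a coincidence if and
only if $g\in\Gamma$ and $ya_{[0,t]}\cap Z=\varnothing$.
\end{claim}

\begin{proof}
Given such a triple, $\omega_s$ and $g\omega'_{s'}$ are distinct points
of the hyperbolic space of unit vectors in the positive cone of $x_s$.
The geodesic joining them is $ya_{[0,t]}\omega_0$, where $t$ is their
distance and $y\in F_s$ is unique modulo $M$. Then $y'=g^{-1}ya_t$ lies
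in $F'_{s'}$. By Theorem \ref{known}(ii) and convexity of the K\"ahler
cone, $ya_{[0,t]}$ avoids $Z$ exactly when $g\omega'_{s'}$ is K\"ahler
on $x_s$. For $g\in\Gamma$ this is equivalent to $x_s=gx'_{s'}$, by
Theorem \ref{known}(i).
\end{proof}

Identify $T_{P_0}\D$ with $E:=P_0^\perp\otimes\C$. The factor $\SO(2)$
of $H$ acts on it by scalars of modulus $1$. In local coordinates on
$S$, let $\tau_s\in\Lambda^kT_{\Per(s)}\D$ be the image of
$\partial_1\wedge\dots\wedge\partial_k$, and define $\tau'_{s'}$
likewise. On $\Lambda^{k'}E$ the limit
$\pi:=\lim_{t\to\infty}e^{-t}a_t$ exists and is a non-zero projection.
Put
$$J(p):=\big|\,y^{-1}\tau_s\wedge\pi(y'^{-1}\tau'_{s'})\,\big|^2.$$
Let $dp$ be the product of Lebesgue measure in these coordinates and the
measure on the fibres of $Y$ induced by a Haar measure of $K\times K$.
The measure $J\,dp$ does not depend on the coordinates.

\begin{lemma}\label{jac}
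The point $(p,t)$ is regular for $\Phi$ if and only if $\Per(S)$ and
$\Phi(p,t)\Per(S')$ are transversal at $(s,s')$. After scaling $dp$ by a
constant, we have, locally uniformly in $p$,
$$\Phi^*dg=e^{nt}\big(J(p)+O(e^{-t})\big)\,dp\,dt.$$
\end{lemma}

\begin{proof}
Take local sections $y(s)$, $y'(s')$, and consider the map
$(s,h,s')\mapsto y(s)\,h\,y'(s')^{-1}$ with $h\in H$. Up to $\Ad(y')$,
its left logarithmic derivative is
$$\Ad(h^{-1})(y^{-1}dy)+h^{-1}dh-y'^{-1}dy'.$$
The middle term fills $\mathfrak h$. Modulo $\mathfrak h$ the other two
give the complex linear map $(v,v')\mapsto h^{-1}y^{-1}v-y'^{-1}v'$ to
$\mathfrak g/\mathfrak h=E$. Hence the Jacobian is a constant multiple
of $|y^{-1}\tau_s\wedge hy'^{-1}\tau'_{s'}|^2$. It remains to use polar
coordinates $h=\kappa a_t\kappa'^{-1}$, in which the Haar measure of $H$
is a multiple of $\sinh^{n-2}t\,d\kappa\,dt\,d\kappa'$.
\end{proof}

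Call $(p,t)$ a {\bf segment} of {\bf length} $t$ if it is a regular
point of $\Phi$ and $\Phi(p,t)\in\Gamma$. Call it {\bf clear} if
moreover $ya_{[0,t]}\cap Z=\varnothing$. The clear segments are exactly
the transversal coincidences of degree greater than $1$. For $R\geq0$
put
$$Y_R:=\{[y,y']\in Y\mid ya_{[0,R]}\text{ and }y'a_{[-R,0]}
\text{ avoid }Z\},\qquad Y_\infty:=\bigcap_RY_R.$$
Thus $Y_0=Y$, and $[y,y']\in Y_\infty$ if and only if $yu_+$ is nef on
$x_s$ and $y'u_-$ is nef on $x'_{s'}$. Here {\bf nef} means lying in the
closure of the K\"ahler cone. Let $Y^U\subset Y$ be the preimage of $U$.

\begin{proposition}\label{arith}
Let $n\geq3$, and let $U$ be as in Theorem \ref{count}. The number of
clear segments with $p\in Y^U$ and length at most $t$ is
$$\frac{e^{nt}}n\int_{Y^U\cap Y_\infty}J\,dp+O(e^{(n-\delta)t}),$$
where $0<\delta\leq1$ depends only on the deformation class.
\end{proposition}

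\subsection{Positivity of the leading term}

The first lemma is a form of Verbitsky's observation that the K\"ahler
cone has ``round bits'' \cite[Section 3.2]{V3}.

\begin{lemma}\label{round}
If $x\in\MM$ has Picard number less than $n$, then its nef cone contains
a non-empty open subset of the boundary of the positive cone.
\end{lemma}

\begin{proof}
Take a real $(1,1)$-class $w\neq0$ orthogonal to all integral
$(1,1)$-classes, and a K\"ahler class $\omega\notin\R w$. The positive
cone contains no line, so some $u=\omega+\lambda w\neq0$ lies on its
boundary. For a boundary point $u'$ near $u$, the class $u'-\lambda w$
is K\"ahler. The interval $[u'-\lambda w,u')$ lies in the positive cone,
and $q(z,\cdot)$ is constant on it for every integral $(1,1)$-class $z$.
So the interval consists of K\"ahler classes.
\end{proof}

\begin{lemma}\label{linear}
If $k=n/2$ and all tangent spaces of $S$ are totally isotropic, then the
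periods of $S$ span a totally isotropic subspace of $V_\C$.
\end{lemma}

\begin{proof}
Lift the period map locally to $\Omega:S\to V_\C$. The span $W_s$ of
$\Omega$ and the $\partial_i\Omega$ is isotropic of dimension $b_2/2$,
so $W_s=W_s^\perp$. The expression
$q(\partial_i\partial_j\Omega,\partial_l\Omega)$ is symmetric in $i,j$
and antisymmetric in $j,l$, hence zero. Also
$q(\partial_i\partial_j\Omega,\Omega)=-q(\partial_j\Omega,\partial_i\Omega)=0$.
Therefore $\partial_i\partial_j\Omega\in W_s$, and $W_s$ is constant.
\end{proof}

Recall that the maximal isotropic subspaces of an even-dimensional
complex quadratic space form two orbits of the special orthogonal group.
These are exchanged by any isometry of determinant $-1$. They are
distinguished by the parity of the dimension of the intersection with a
fixed maximal isotropic subspace.

\begin{lemma}\label{wedge}
Let $n\geq3$. Let $\tau\in\Lambda^kE$ and $\tau'\in\Lambda^{k'}E$
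represent subspaces $T,T'\subset E$. Suppose that
$\kappa\tau\wedge\pi(\kappa'\tau')=0$ for all
$\kappa,\kappa'\in\SO(n-1)$. Then $k=k'$, both subspaces are totally
isotropic, and $\dim(T\cap T')$ is odd.
\end{lemma}

\begin{proof}
Let $H_1=\SO^+(1,n-1)$, and let $N_1^\pm\subset H_1$ be the unipotent
radical of the stabilizer of $\R u_\pm$. The definition of $\pi$ gives
$g\pi=\pi$ for $g\in N_1^+$, $\pi g=\pi$ for $g\in N_1^-$, and
$a_t\pi=\pi a_t=e^t\pi$. The two Iwasawa decompositions
$H_1=N_1^\pm\{a_t\}\SO(n-1)$ now give $h\tau\wedge\pi(h'\tau')=0$ for
all $h,h'\in H_1$. Since $H_1$ is Zariski dense in $\SO(E)$, the
$\SO(E)$-modules $Q,Q'$ generated by $\tau,\tau'$ satisfy
$Q\wedge\pi Q'=0$.

The module $\Lambda^{k'}E$ is irreducible unless $k'=n/2$. In that case
it is the sum of two inequivalent irreducible modules, the eigenspaces
of the Hodge star. They are exchanged by a reflection fixing $u_\pm$,
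which commutes with $\pi$. So in all cases $\pi$ preserves each
irreducible submodule and is non-zero on it. Hence $\pi Q'$ generates
$Q'$, and $Q\wedge Q'=0$.

The wedge pairing is perfect, so both modules are proper. Thus $k=k'$,
and $\tau,\tau'$ are eigenvectors of the Hodge star. This means that
$T=T^\perp$ and $T'=T'^\perp$. Finally, no $\SO(E)$-translate of $T'$ is
complementary to $T$, so $\dim(T\cap T')$ is odd.
\end{proof}

\begin{proof}[Reduction of Theorem \ref{count} to Proposition \ref{arith}]
Let $\nu$ be the push-forward of $\frac{2^n}{n}J\,dp|_{Y_\infty}$ to
$S\times S'$. Transversal coincidences of degree $1$ over $U$ are finite
in number (see \eqref{bound} below). So the substitution $T=\cosh t$
gives the asymptotic formula.

Suppose that $J$ vanishes identically on the fibres of $Y$ over a set of
positive measure. By Lemma \ref{wedge} and analytic continuation,
$k=k'$ and all tangent spaces of both families are totally isotropic.
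Lemma \ref{linear} gives maximal isotropic subspaces $W,W'$ spanned by
the periods. For $[y,y']$ in one of these fibres, the number
$$\dim(W\cap yy'^{-1}W')=1+\dim(y^{-1}T_sS\cap y'^{-1}T_{s'}S')$$
is even by Lemma \ref{wedge}. On the fibre, $\det(yy'^{-1})$ takes all
values in $\det\Gamma$. Hence $\Gamma\subset\SO(V)$ and
$\dim(W\cap W')$ is even, so the pair is exceptional.

Consequently, for almost every $(s,s')$ the function $J$ is non-zero
somewhere on the fibre. Being analytic, it is non-zero on a dense subset
of an orbit of $\SO(n-1)\times\SO(n-1)$ in $F_s\times F'_{s'}$. On this
orbit $(yu_+,y'u_-)$ runs through all pairs of boundary rays of the two
positive cones. Only countably many members of a family have Picard
number $n$. By Lemma \ref{round}, the density of $\nu$ is therefore
positive almost everywhere.

For the product formula, let $E_0\subset E$ be the orthogonal complement
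of $u_\pm$. Write $u_-\wedge\alpha(y)$ for the component of
$y^{-1}\tau_s$ in $u_-\wedge\Lambda^{k-1}E_0$, and
$\pi(y'^{-1}\tau'_{s'})=u_+\wedge\alpha'(y')$ with
$\alpha'(y')\in\Lambda^{k'-1}E_0$. Up to a constant,
$J=|\alpha\wedge\alpha'|^2$. The conditions defining $Y_\infty$ are
invariant under $y'\mapsto y'm$ for $m\in\OO(n-2)\cap\Gamma G^\circ$.
If $k\neq k'$ or $\Gamma\not\subset\SO(V)$, this group is irreducible on
$\Lambda^{k'-1}E_0$. By Schur's lemma the average of $J$ over it is a
constant times $|\alpha(y)|^2|\alpha'(y')|^2$. This function and the nef
conditions are invariant under $\OO(n-2)\times\OO(n-2)$, so the
restriction on $\det(yy'^{-1})$ only changes the integral by a constant
factor. Thus $\nu$ is proportional to $\mu_S\times\mu_{S'}$, where
$\mu_S$ has density
$$\int_{\{y\in F_s\,\mid\,yu_+\text{ is nef}\}}|\alpha(y)|^2\,dy.$$
The same formula defines $\mu_{S'}$, since an element of $K$ exchanges
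$u_+$ and $u_-$. Under the last hypothesis of the theorem, the nef
condition is vacuous for almost all $s$, and
$y^{-1}\tau_s\in\Lambda^k(E\cap\omega_0^\perp)$. This
$\OO(n-1)$-module is irreducible. So the integral is a constant times
$|y^{-1}\tau_s|^2$, which is the Weil--Petersson density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $b_2\geq5$]
For $k+k'=n$, apply Theorem \ref{count} to products of small balls.
Suppose that $k+k'>n$, say $k>n/2$. Then no tangent space of $S$ is
totally isotropic. Through given points of $S'$ and $S$ choose
submanifolds of dimensions $j=\min(k',n-1)$ and $n-j$, the second one
tangent to a non-isotropic vector. They form a non-exceptional pair, and
their transversal coincidences are transversal for $S,S'$.

Conversely, transversality forces $k+k'\geq n$. At a coincidence of an
exceptional pair, $T_sS\cap\gamma T_{s'}S'$ has dimension
$\dim(W\cap\gamma W')-1$. This is odd, so the coincidence is not
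transversal.
\end{proof}

\section{Counting in arithmetic subgroups of $\OO(3,n-1)$}\label{lattices}

This section proves Proposition \ref{arith}. We count lattice points by
mixing, following Margulis and Eskin--McMullen \cite{EM}; see \cite{GN}
for general effective results. Tame geometry is also used to control
intersections in \cite{TT}. We need two standard theorems. For a
function $f$ on $\Gamma\backslash G$, let $\|f\|_\ell$ be the sum of the
sup norms of its left-invariant derivatives of order at most $\ell$.

\begin{theorem}[exponential mixing, see {\cite[Section 3]{KM}}]\label{mix}
Let $n\geq3$, and let $X$ be a component of $\Gamma\backslash G$. There
are $\ell\geq1$ and $0<\delta_0<1$ such that, for all $g\in G^\circ$,
$$\int_Xf_1(x)f_2(xg)\,dx=\int_Xf_1\int_Xf_2+
O\big(\|g\|^{-\delta_0}\|f_1\|_\ell\|f_2\|_\ell\big).$$
\end{theorem}

By a {\bf tame collection} we mean the collection of fibres
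$A_w\subset\R^e$ of a bounded subanalytic subset of $\R^m\times\R^e$.
Tameness is preserved by taking boundaries of the fibres, and by taking
images under maps which are analytic, jointly with $w$, near the closure
of that subset.

\begin{theorem}[\cite{DM}, {\cite[Chapters 3--5]{YC}}]\label{tame}
In a tame collection, the number of isolated points of $A_w$ is bounded.
If $\dim A_w<e$ for all $w$, then the $\eps$-neighbourhood of $A_w$ has
volume $O(\eps)$, uniformly in $w$ and $\eps\leq1$.
\end{theorem}

The equation $\Per(s)=g\Per(s')$ is analytic in $s$, $s'$ and the point
$g/\|g\|$ of the unit sphere of $\operatorname{End}V$. Its transversal
solutions are isolated. So there is $B$ such that
\begin{equation}\label{bound}
\text{for each $g\in G$ it has at most $B$ transversal solutions in $U$.}
\end{equation}
Bounded degree confines $g$ to a compact set. Hence there are only
finitely many segments of bounded length, and finitely many transversal
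coincidences of bounded degree, over $U$. Implied constants below may
depend on the families and on $U$. The exponents $\delta_i$ depend only
on $d$, $\ell$ and $\delta_0$.

\medskip
\noindent{\bf Step 1: Coordinates at infinity.}
This step is valid for all $n\geq2$. Write
$\mathfrak g=\mathfrak n^-\oplus\mathfrak c\oplus\mathfrak n^+$, where
$\Ad(a_t)$ acts by $e^{-t}$, $1$, $e^t$. Here $\dim\mathfrak n^\pm=n$.
Let $N^-,C,N^+$ be the corresponding connected subgroups. An element of
the open set $N^-CN^+$ is uniquely a product $g=g^-g^0g^+$. Define a
diffeomorphism of this set by
$$\theta_t(g):=g^-g^0a_tg^+.$$
In these coordinates $dg$ is proportional to
$|\det\Ad(g^0)|_{\mathfrak n^+}|\,dg^-dg^0dg^+$. Hence
$\theta_t^*dg=e^{nt}dg$. Let $G_\eps$ be the exponential of the set of
$\xi\in\mathfrak g$ whose three components have norm at most $\eps$.

For $g,h$ near $1$ and $|r|<2$, put $w:=g^+\exp(r\log h^-)$ and
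$$\beta(g,h,r):=g^-g^0w^-w^0\exp(r\log w^+)\,h^0h^+.$$
This map is analytic. Moving $a_t$ past $h^-$ and then back past $w^+$,
we get
\begin{equation}\label{beta}
ga_th=\theta_t\big(\beta(g,h,e^{-t})\big)\quad(t\geq0),\qquad
\beta(g,h,0)=g^-g^0h^0h^+.
\end{equation}
Also $\beta(b^-b^0,b^+,r)=b$. Therefore there are a compact
neighbourhood $\mathcal O$ of $1$ and a constant $A$ such that, for
$b\in\mathcal O$, $t\geq0$ and small $\eps$,
\begin{equation}\label{wave}
G_\eps\,\theta_t(b)\,G_\eps\subset
\theta_t(\text{the ball of radius $A\eps$ about $b$}).
\end{equation}

Given $p_0=[y_0,y_0']\in Y$, choose an analytic local lift
$p\mapsto(y,y')$ through $(y_0,y_0')$. For $p$ near $p_0$ and small
$\sigma$ put
$\Psi_r(p,\sigma):=\beta(y_0^{-1}ya_\sigma,\,y'^{-1}y_0',\,r)$. Then
\begin{equation}\label{psi}
\Phi(p,t+\sigma)=y_0\,\theta_t\big(\Psi_{e^{-t}}(p,\sigma)\big)\,y_0'^{-1}.
\end{equation}
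The map $\Psi_r$ is analytic in all variables, including at $r=0$.
Letting $t\to\infty$ in Lemma \ref{jac} gives
\begin{equation}\label{psi0}
\Psi_0^*dg=e^{n\sigma}J(p)\,dp\,d\sigma.
\end{equation}

\medskip
\noindent{\bf Step 2: Lattice points.}

\begin{lemma}\label{points}
Let $\varphi:G\to[0,B]$ be supported in a fixed compact subset of the
interior of $\mathcal O$. Suppose that $\varphi$ is locally constant
outside a closed set whose $\eps$-neighbourhoods have volume at most
$D\eps$ for $\eps\leq1$, where $D\geq1$. Put
$\varphi_t:=\varphi\circ\theta_t^{-1}$, extended by zero. Then, for some
$0<\delta_1<1$,
$$\sum_{\gamma\in\Gamma}\varphi_t(y_0^{-1}\gamma y_0')=
e^{nt}\Big(\int\varphi\,dg+O(De^{-\delta_1t})\Big).$$
\end{lemma}

\begin{proof}
Let $\varphi^+(b)$ and $\varphi^-(b)$ be the supremum and infimum of
$\varphi$ on the ball of radius $A\eps$ about $b$. Then
$\int(\varphi^+-\varphi^-)=O(D\eps)$. By \eqref{wave},
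$$\varphi^-_t(g^{-1}xh)\leq\varphi_t(x)\leq\varphi^+_t(g^{-1}xh)
\qquad(x\in G,\ g,h\in G_\eps).$$
Take a bump function $\chi\geq0$ supported in $G_\eps$ with integral
$1$. Put $f(x)=\sum_\gamma\chi(y_0^{-1}\gamma x)$ and
$f'(x)=\sum_\gamma\chi(y_0'^{-1}\gamma x)$. Since
$y_0y_0'^{-1}\in\Gamma G^\circ$, these functions are supported on the
same component $X$. They have integral $1$ and norm
$O(\eps^{-d-\ell})$. Unfolding gives
$$\iint\chi(g)\chi(h)\sum_\gamma\varphi_t^\pm(g^{-1}y_0^{-1}\gamma y_0'h)
\,dg\,dh=\int_G\varphi^\pm_t(w)\int_Xf(x)f'(xw)\,dx\,dw.$$
On the support of $\varphi_t^\pm$ we have $\|w\|\asymp e^t$. By Theorem
\ref{mix}, the right side is
$e^{nt}\big(\int\varphi^\pm+O(\eps^{-2d-2\ell}e^{-\delta_0t})\big)$.
Take $\eps$ to be a small multiple of $e^{-\delta_1t}$, with
$\delta_1=\delta_0/(2d+2\ell+1)$.
\end{proof}

\noindent{\bf Step 3: Segments with clear ends.}
Let $N_R(t)$ be the number of segments with $p\in Y^U\cap Y_R$ and
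length at most $t$. Put $m_R:=\int_{Y^U\cap Y_R}J\,dp$. We prove that,
uniformly in $R,t\geq0$,
\begin{equation}\label{ends}
N_R(t)=\frac{m_R}n\,e^{nt}+O\big(e^{(n+2)R+(n-\delta_1)t}\big).
\end{equation}

Cut $Y^U$ into finitely many subanalytic pieces $Y'$, and choose
$\sigma_0>0$. We take them so small that, for each piece, the maps
$\Psi_r$ with $0\leq r\leq1$ are defined near the closure of
$Y'\times(-\sigma_0,0]$ and send it into the interior of $\mathcal O$.
Fix a piece and $t\geq1$. Put $r=e^{-t}$ and
$\mathcal D:=(Y'\cap Y_R)\times(-\sigma_0,0]$. Let $\varphi(b)$ be the
number of regular points of $\Psi_r$ in $\mathcal D$ lying over $b$. By
Claim \ref{dict} and \eqref{bound}, $\varphi\leq B$. By the inverse
function theorem, $\varphi$ is locally constant outside the union
$\Sigma$ of $\Psi_r(\partial\mathcal D)$ and the critical values of
$\Psi_r$ on $\overline{Y'}\times[-\sigma_0,0]$.

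The set $Y'\setminus Y_R$ is the union over $z\in\Delta$ of the sets
$$\{p\in Y'\mid z\perp yP_0,\ \
q(z,y\omega_0)\,q(z,\,yu_++e^{-2R}yu_-)\leq0\}$$
and of the analogous sets for $y'$. All of these belong to one tame
collection, with parameters $z/\|z\|$ and $e^{-2R}$. Suppose that the
displayed set is non-empty. Then for some $y$ and some
$\lambda\in[0,R]$ the vector $(ya_\lambda)^{-1}z$ lies in the negative
definite space $(P_0\oplus\R\omega_0)^\perp$. Its square is bounded by
Theorem \ref{known}(iii), so $\|z\|=O(e^R)$. The same holds for $y'$.
Hence only $O(e^{(n+2)R})$ of these sets are non-empty.

The boundary of a Boolean combination lies in the union of the
boundaries. Boundaries of subanalytic sets and, by Sard's theorem, sets
of critical values have dimension less than $d$. So $\Sigma$ is covered
by $O(e^{(n+2)R})$ sets of dimension less than $d$ from a fixed tame
collection, with $r$ as a further parameter. By Theorem \ref{tame},
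Lemma \ref{points} applies with $D=O(e^{(n+2)R})$.

By \eqref{psi}, the sum in that lemma counts the segments in
$(Y'\cap Y_R)\times(t-\sigma_0,t]$. By the area formula,
$e^{nt}\int\varphi$ is the integral of $\Phi^*dg$ over the same set. Sum
over the pieces and over consecutive intervals of length $\sigma_0$.
Lemma \ref{jac} then gives \eqref{ends}.

\medskip
\noindent{\bf Step 4: Walls in the middle of a segment.}
We first derive mixing for three functions, by an averaging argument as
in \cite{BEG}. For $0\leq j\leq i$ and $m:=\min(j,i-j)$,
\begin{equation}\label{triple}
\int_Xf_1(x)f_2(xa_j)f_3(xa_i)\,dx=\prod_{e=1}^3\int_Xf_e+
O\Big(e^{-\delta_0m/4}\prod_{e=1}^3\|f_e\|_\ell\Big).
\end{equation}
Indeed, fix $0\neq\xi\in\mathfrak n^+$, replace $x$ by
$x\exp(\lambda\xi)$, and average over $0\leq\lambda\leq e^{j/2}$. Since
$\exp(\lambda\xi)a_j=a_j\exp(e^{-j}\lambda\xi)$, the arguments of $f_2$
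and $f_3$ move by $O(e^{-j/2})$. So we may replace $f_1$ by its average
$\bar f_1$. Expanding the square and using Theorem \ref{mix} with
$\|\exp(\lambda\xi)\|\gg1+|\lambda|$, we find
$\|\bar f_1-\int f_1\|_{L^2}=O(e^{-\delta_0j/4}\|f_1\|_\ell)$. Theorem
\ref{mix} for $f_2,f_3$ now gives \eqref{triple}.

\begin{lemma}\label{middle}
There is $\delta_2>0$ with the following property. For integers
$0\leq j\leq i$, the number of segments $(p,t)\in Y^U\times[i,i+1]$ such
that $ya_{[j,j+1]}$ meets $Z$ is $O(e^{ni-\delta_2\min(j,i-j)})$.
\end{lemma}

\begin{proof}
Put $Z':=Za_{[-1,0]}$, and let $\eps$ be small. Convolving the indicator
function of $Z'G_\eps^2$ with a bump function, we obtain $f_2$ on
$\Gamma\backslash G$ with values in $[0,1]$, equal to $1$ on $Z'G_\eps$,
zero outside $Z'G_\eps^3$, and with $\|f_2\|_\ell=O(\eps^{-\ell})$.

We claim that $\int f_2=O(\eps^2)$. If $f_2(x)\neq0$, then for some
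$z\in\Delta$ the vector $x^{-1}z$ has norm $O(1)$, and its projection to
$P_0$ has norm $O(\eps)$. On the quadric $Gz$, the projection to $P_0$
is a submersion along its zero set. So these vectors lie in a subset of
$Gz$ of invariant measure $O(\eps^2)$. The stabilizer $G_z$ is
semisimple, so $\Gamma_z\backslash G_z$ has finite volume by the theorem
of Borel and Harish-Chandra. Unfolding over each of the finitely many
orbits $\Gamma z\subset\Delta$ proves the claim.

Cover $Y^U\times[i,i+1]$ by $O(\eps^{-d})$ sets of diameter $\eps$, each
lying over one of the pieces of Step 3, and fix one of these sets. There
are $y_1,y_3$ in a fixed compact subset of $G$ such that every segment
in this set satisfies $y\in y_1G_{O(\eps)}$ and
$ya_i\in\gamma y_3G_{O(\eps)}$, where $\gamma=\Phi(p,t)$. Put
$$\mathcal W:=\{\exp(\xi^-+\xi^0+\xi^+)\mid|\xi^-|\leq\eps e^{-i},\
|\xi^0|\leq\eps,\ |\xi^+|\leq\eps\}.$$
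Then $\vol\mathcal W\asymp\eps^de^{-ni}$, and
$a_{-\lambda}\mathcal Wa_\lambda\subset G_\eps$ for $0\leq\lambda\leq i$.
If $ya_{[j,j+1]}$ meets $Z$, then every $x\in y\mathcal W$ satisfies
$$x\in y_1G_{A'\eps},\qquad xa_j\in Z'G_\eps,\qquad
xa_i\in\gamma y_3G_{A'\eps},$$
with a fixed constant $A'$. Let $\chi\geq0$ be a bump function equal to
$1$ on $G_{A'\eps}$ and supported in $G_{2A'\eps}$. For $e=1,3$ put
$f_e(x)=\sum_\gamma\chi(y_e^{-1}\gamma x)$. These functions have
integral $O(\eps^d)$ and norm $O(\eps^{-\ell})$. The left side of
\eqref{triple} unfolds to
$$\sum_{\gamma\in\Gamma}\int_G\chi(y_1^{-1}x)\,f_2(xa_j)\,
\chi(y_3^{-1}\gamma^{-1}xa_i)\,dx.$$
Each $\gamma$ arising from a segment under consideration contributes at
least $\vol\mathcal W$, and it arises from at most $B$ segments. Summing
over the covering, we bound the number of segments by a constant times
$$\eps^{-d}\cdot\eps^{-d}e^{ni}
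\big(\eps^{2d+2}+\eps^{-3\ell}e^{-\delta_0m/4}\big).$$
Take $\eps$ to be a small multiple of
$\exp\big(-\delta_0m/(8d+12\ell+8)\big)$.
\end{proof}

\noindent{\bf Step 5: End of the proof of Proposition \ref{arith}.}
Let $N(t)$ be the number of clear segments over $U$ of length at most
$t$. A clear segment of length at least $R$ has $p\in Y_R$. The number
of shorter segments is at most $N_0(R)=O(e^{nR})$.

Conversely, suppose that a segment $(p,t')$ with $p\in Y_R$ is not
clear. Since $ya_{t'-\lambda}=\gamma y'a_{-\lambda}$, we have
$ya_\lambda\in Z$ for some $\lambda\in[R,t'-R]$. Sum Lemma \ref{middle}
over $i\leq t$ and $\min(j,i-j)\geq R-1$. This shows that there are
$O(e^{nt-\delta_2R})$ such segments with $t'\leq t$. With \eqref{ends}
we get
$$e^{-nt}N(t)=\frac{m_R}n+O\big(e^{(n+2)R-\delta_1t}+e^{-\delta_2R}\big).$$
Comparing two values $R<R'$ and letting $t\to\infty$ gives
$m_R-m_{R'}=O(e^{-\delta_2R})$. By monotone convergence the same bound
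holds for $m_R-\int_{Y^U\cap Y_\infty}J\,dp$. The choice
$R=\delta_1t/(2n+4)$ finishes the proof. \qed

\section{Hyperbolic $3$-space and the case $b_2=4$}\label{four}

It remains to prove Theorem \ref{main} for $n=2$. A two-dimensional
family can be replaced by a curve in it whose periods span $V_\C$, and
such a curve is not pinned. So it suffices to find one clear segment for
a non-exceptional pair of small discs $S,S'$.

The negative lines in $V$ form the hyperbolic space $\HH^3$. Put
$\mathbf o:=[u_+-u_-]$. For $g\in G$, the curve
$t\mapsto ga_t\mathbf o$ is a unit speed geodesic from $[gu_-]$ to
$[gu_+]$. We have $g\in Z$ exactly when $g\mathbf o$ belongs to
$\bar Z:=\{[z]\mid z\in\Delta\}$. By Theorem \ref{known}(ii), $\bar Z$
is a closed $\Gamma$-invariant set of rational points.

\medskip
\noindent{\bf Step 1: Choice of directions.}
The bundle $F$ has two components, distinguished by $\det y$. On each of
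them $yu_+$ depends only on $s$, and the two components give the two
boundary rays of the positive cone. Call a component {\bf good} if
\begin{enumerate}
\item[(a)] $y^{-1}T_sS\neq\C u_+$ at some point of it, and
\item[(b)] $ya_{[0,\infty)}$ avoids $Z$ for all but countably many $s$.
\end{enumerate}
Let $I\subset V$ be the space of vectors orthogonal to all periods of
$S$, so that $\dim I\leq1$. An MBM class outside $I$ is of type $(1,1)$
for only countably many $s$. Hence (b) can fail only if $I$ is spanned
by an MBM class $z$. It then fails for just one component, since
$\omega_s$ stays on one side of $z^\perp$. If (a) fails for one
component, it holds for the other, and Lemma \ref{linear} shows that $I$
is spanned by the isotropic vector $yu_+$. So at least one component is
good, and both are good if $S$ is not pinned.

The same holds for $F'$, with $u_-$ and $a_{(-\infty,0]}$. Since the
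pair is not exceptional, there are good components $F_1,F_1'$ on which
$yy'^{-1}\in\Gamma G^\circ$. Translating $S'$ by an element of $\Gamma$,
we may assume that $\det y=\det y'$. By (a), after shrinking the discs,
$J>0$ on $F_1\times F_1'$. By \eqref{psi0}, the maps $\Psi_0$ are local
diffeomorphisms there. By \eqref{beta},
$$[yu_+]=y_0\Psi_0^-[u_+],\qquad[y'u_-]=y_0'(\Psi_0^+)^{-1}[u_-].$$
Therefore $s\mapsto[yu_+]$ and $s'\mapsto[y'u_-]$ are open maps to
$\partial\HH^3$.

\medskip
\noindent{\bf Step 2: A horseshoe avoiding $\bar Z$.}
Let $\Gamma_1\subset\Gamma\cap G^\circ$ be torsion-free of finite index.
By the Borel density theorem there is $\alpha\in\Gamma_1$ with
$\det(\alpha^{12}-1)\neq0$. It is loxodromic, with eigenvalues
$\rho^{\pm1},\zeta^{\pm1}$, where $\rho>1$ and $|\zeta|=1$. An algebraic
integer of degree at most $2$ on the unit circle is a twelfth root of
unity. So $\zeta$ has larger degree, and some Galois automorphism
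$\iota$ sends $\rho$ to $\zeta^{\pm1}$. Let $v_\pm$ be real eigenvectors
for $\rho^{\pm1}$ with algebraic coordinates. Then
$v_-,v_+,\iota v_-,\iota v_+$ is a basis of $V_\C$. By Borel density
again, there is $\gamma\in\Gamma_1$ such that $\gamma v_+\notin\R v_+$
and $v_-,\gamma v_+,\iota v_-,\gamma\iota v_+$ is also a basis.

A rational vector in $\langle v_-,\gamma v_+\rangle$ also lies in
$\langle\iota v_-,\gamma\iota v_+\rangle$, so it is zero. The same holds
for $\langle v_-,v_+\rangle$. Thus the geodesics from $[v_-]$ to $[v_+]$
and from $[v_-]$ to $[\gamma v_+]$ avoid $\bar Z$. They project to a
periodic orbit of the geodesic flow of $\Gamma_1\backslash\HH^3$ and to
a transversal homoclinic orbit of it. The union of these orbits is
compact. By the Birkhoff--Smale theorem (see \cite[Chapter 6]{FH}), any
neighbourhood of this union contains a compact invariant set $\Lambda$
which is a suspension of an infinite transitive subshift of finite type.
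We choose $\Lambda$ so that its geodesics avoid $\bar Z$.

The set $\Lambda$ has uncountably many pairwise non-asymptotic dense
forward orbits. The forward endpoints of their lifts form an uncountable
$\Gamma_1$-invariant set $\Xi_+\subset\partial\HH^3$. Since $\Gamma_1$
acts minimally on $\partial\HH^3$, every non-empty open set contains
uncountably many points of $\Xi_+$. The same holds for the set $\Xi_-$
defined by dense backward orbits.

\medskip
\noindent{\bf Step 3: Joining two rays.}
By Step 1 we can choose $y\in F_1$ and $y'\in F_1'$ with
$[yu_+]\in\Xi_+$ and $[y'u_-]\in\Xi_-$, such that the rays
$ya_{[0,\infty)}\mathbf o$ and $y'a_{(-\infty,0]}\mathbf o$ avoid
$\bar Z$. Being asymptotic to $\Lambda$, both rays stay at positive
distance from $\bar Z$. Modulo $\Gamma_1$, both accumulate at every
point of $\Lambda$. The quotient by $M$ of either component of $G$ is
the unit tangent bundle of $\HH^3$, and $M$ is compact. So, after
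multiplying $y'$ by an element of $M$, there are $t_i,t_i'\to\infty$,
$g_i\to1$ and $\gamma_i\in\Gamma_1$ with
$$\gamma_i=y\,a_{t_i}g_ia_{t_i'}\,y'^{-1}=y\,\theta_{T_i}(b_i)\,y'^{-1}.$$
Here $T_i=t_i+t_i'$ and
$b_i=(a_{t_i}g_i^-a_{-t_i})\,g_i^0\,(a_{-t_i'}g_i^+a_{t_i'})\to1$. Apply
the implicit function theorem to the maps $\Psi_r$ centred at $(y,y')$.
For large $i$, \eqref{psi} gives segments $([y_i,y_i'],T_i+\sigma_i)$
with value $\gamma_i$, where $(y_i,y_i',\sigma_i)\to(y,y',0)$.

To see that these segments are clear, put $\tilde y_i:=yb_i^-$. Then
\begin{align*}
\tilde y_ia_\lambda&=ya_\lambda\cdot(a_{t_i-\lambda}\,g_i^-a_{\lambda-t_i})
&&(0\leq\lambda\leq t_i),\\
\tilde y_ia_{T_i-\lambda}&=\gamma_iy'a_{-\lambda}\cdot
(a_{\lambda-t_i'}\,g_i^+a_{t_i'-\lambda})^{-1}(g_i^0)^{-1}
&&(0\leq\lambda\leq t_i').
\end{align*}
The factors after the dots tend to $1$ uniformly. So for large $i$ the
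arcs $\tilde y_ia_{[0,T_i]}\mathbf o$ stay at a fixed positive distance
from $\bar Z$. The distances from their endpoints to those of
$y_ia_{[0,T_i+\sigma_i]}\mathbf o$ tend to $0$. By convexity of the
distance in $\HH^3$, the latter arcs avoid $\bar Z$ for large $i$. This
completes the proof of Theorem \ref{main}. \qed

{\small
\begin{thebibliography}{DIKM}

\bibitem[ASV]{ASV} Amerik, E., Soldatenkov, A., Verbitsky, M.,
{\em Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

\bibitem[AmV1]{AmV1} Amerik, E., Verbitsky, M.,
{\em Rational curves on hyperk\"ahler manifolds},
Int. Math. Res. Not. (2015).

\bibitem[AmV2]{AmV2} Amerik, E., Verbitsky, M.,
{\em Teichm\"uller space for hyperk\"ahler and symplectic structures},
J. Geom. Phys. {\bf97} (2015).

\bibitem[AmV3]{AmV3} Amerik, E., Verbitsky, M.,
{\em Collections of parabolic orbits in homogeneous spaces, homogeneous
dynamics and hyperk\"ahler geometry}, arXiv:1604.03927.

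\bibitem[AV]{AV} Anan$'$in, S., Verbitsky, M.,
{\em Any component of moduli of polarized hyperk\"ahler manifolds is
dense in its deformation space}, arXiv:1008.2480.

\bibitem[BEG]{BEG} Bj\"orklund, M., Einsiedler, M., Gorodnik, A.,
{\em Quantitative multiple mixing}, J. Eur. Math. Soc. {\bf22} (2020).

\bibitem[DM]{DM} van den Dries, L., Miller, C.,
{\em Geometric categories and o-minimal structures},
Duke Math. J. {\bf84} (1996).

\bibitem[DIKM]{DIKM} Dutta, Y., Izadi, E., Kamenova, L., Marquand, L.,
{\em Some density results for hyperk\"ahler manifolds}, arXiv:2403.04868.

\bibitem[EM]{EM} Eskin, A., McMullen, C.,
{\em Mixing, counting, and equidistribution in Lie groups},
Duke Math. J. {\bf71} (1993).

\bibitem[FH]{FH} Fisher, T., Hasselblatt, B.,
{\em Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem[GN]{GN} Gorodnik, A., Nevo, A.,
{\em Counting lattice points}, arXiv:0903.1515.

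\bibitem[KM]{KM} Kleinbock, D., Margulis, G.,
{\em Logarithm laws for flows on homogeneous spaces},
Invent. Math. {\bf138} (1999).

\bibitem[M]{M} Markman, E.,
{\em A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and differential
geometry, Springer Proc. Math. {\bf8}, 2011.

\bibitem[MM]{MM} Markman, E., Mehrotra, S.,
{\em Hilbert schemes of K3 surfaces are dense in moduli},
Math. Nachr. {\bf290} (2017).

\bibitem[MP]{MP} Mongardi, G., Pacienza, G.,
{\em Density of Noether--Lefschetz loci of polarized irreducible
holomorphic symplectic varieties and applications},
Kyoto J. Math. {\bf63} (2023), 749--781.

\bibitem[Og]{Og} Oguiso, K.,
{\em Local families of K3 surfaces and applications},
J. Algebraic Geom. {\bf12} (2003), 405--433.

\bibitem[TT]{TT} Tayou, S., Tholozan, N.,
{\em Equidistribution of Hodge loci II}, arXiv:2103.15717.

\bibitem[V1]{V1} Verbitsky, M.,
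{\em Mapping class group and a global Torelli theorem for hyperk\"ahler
manifolds}, Duke Math. J. {\bf162} (2013); erratum, {\bf169} (2020).

\bibitem[V2]{V2} Verbitsky, M.,
{\em Ergodic complex structures on hyperk\"ahler manifolds},
Acta Math. {\bf215} (2015).

\bibitem[V3]{V3} Verbitsky, M.,
{\em Ergodic complex structures on hyperk\"ahler manifolds: an erratum},
arXiv:1708.05802.

\bibitem[YC]{YC} Yomdin, Y., Comte, G.,
{\em Tame geometry with application in smooth analysis},
Lecture Notes in Math. {\bf1834}, Springer, 2004.

\end{thebibliography}
}

\end{document}
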